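\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textit{#1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}

\title[The two-electron Dirac-Coulomb operator]{The two-electron Dirac-Coulomb operator\\ up to the critical nuclear charge}
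\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two relativistic electrons which repel each other with the potential $\gamma/|x_1-x_2|$ and move among point nuclei of strengths $\nu_m$. Their Dirac-Coulomb operator, taken without spectral projections, is neither semibounded nor elliptic. We prove that it has a unique distinguished self-adjoint extension for all $|\nu_m|<1$, which is the whole subcritical range of the one-electron theory, provided that $\gamma$ is small enough in terms of $\max|\nu_m|$. Neither the nuclei nor the repulsion can be treated as a perturbation. The proof shows that almost no probability flows between the region where the repulsion dominates and its complement, and then uses a different positive commutator on each side.

\medskip
\noindent\textbf{Keywords:} many-body Dirac operators, distinguished self-adjoint extension, positive commutators, uncertainty principle
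\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider two electrons in the field of point nuclei located at distinct points $R_1,\dots,R_M\in\R^3$. In the non-relativistic theory their Hamiltonian is self-adjoint on $H^2(\R^6)$ for all values of the charges, by Kato's theorem~\cite{Kato}. Relativistic quantum chemistry starts instead from the operator
\begin{equation}\label{eq:DC}
H_{\rm DC}=\sum_{j=1}^2\Big(D_0^{(j)}-\sum_{m=1}^M\frac{\nu_m}{|x_j-R_m|}\Big)+\frac{\gamma}{|x_1-x_2|}.
\end{equation}
Here $D_0$ is the free Dirac operator, $\gamma$ is the fine structure constant and $\nu_m=Z_m\gamma$. This paper is about the self-adjoint operator which should be attached to this expression.

For one electron the answer is known. The operator $D_0-\nu/|x|$ is essentially self-adjoint for $|\nu|\le\sqrt3/2$. For $|\nu|<1$ it has exactly one self-adjoint extension with domain in $H^{1/2}$, called \emph{distinguished}~\cite{Nenciu,Thaller}. Esteban, Lewin and S\'er\'e extended the latter statement to every finite charge distribution whose atoms are less than one~\cite{ELS1}. They then asked whether the point charge gives the lowest eigenvalue, as it does for Schr\"odinger operators with one or several electrons~\cite{ELS2}. Ammari and Qiu have recently proved that it does~\cite{AQ}.

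For two electrons, spectral questions have to wait until the operator is defined. This problem was put forward by Derezi\'nski~\cite{Der}. A proof of essential self-adjointness was proposed in~\cite{OKY}, but Deckert and Oelker found a gap in it~\cite{DO}. Their article is the closest to ours. For $|\gamma|<2/\pi$ and a \emph{bounded} external potential, it constructs an extension singled out by the finiteness of the potential energy. We know of no published construction of a distinguished extension which allows a point nucleus.

\medskip

There are three difficulties. First, the kinetic energy has the eigenvalues $\pm|p_1|\pm|p_2|$, up to bounded terms. It vanishes when one electron has positive energy, the other has negative energy, and $|p_1|=|p_2|$. It therefore controls none of the potentials.

Second, \emph{the repulsion is not a perturbation, however small $\gamma$ is}. Let $P=p_1+p_2$. For opposite signs the kinetic energy is at most $|P|$, even if $p_1$ and $p_2$ are huge. The electrons then travel side by side, and the repulsion dominates as soon as $|x_1-x_2|\lesssim\gamma/|P|$. It is able to turn the pair around.

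Third, a nucleus with $\nu$ of order one changes $P$ by an amount comparable to $P$ itself. The pair could pass by the nucleus, be turned around, come back with a larger momentum, and repeat this infinitely often in a finite time.

\medskip

Our main result, Theorem~\ref{thm:main}, is that \textbf{$H_{\rm DC}$ has exactly one self-adjoint extension whose domain satisfies}
\begin{equation}\label{eq:cond}
\boxed{(1+|P|^2)^{-1/4}\,\frac{\psi}{|x_j-R_m|}\in L^2\qquad\text{for all }j,m,}
\end{equation}
\textbf{for all nuclear strengths $|\nu_m|<1$}, when $|\gamma|\le\gamma_0$. The number $\gamma_0>0$ depends only on $\max|\nu_m|$. This covers helium-like ions in the usual relativistic limit $Z\to\infty$ with $Z\gamma<1$ fixed. We do not compute $\gamma_0$, so we make no claim for the value $\gamma\simeq1/137$. We also do not decide whether other extensions exist when $|\nu_m|\le\sqrt3/2$.

The cycle described above is excluded by diffraction. In order to come very close to each other, the electrons need $P$ to be almost parallel to $x_1-x_2$. By the uncertainty principle, a wave which has just passed near the nucleus cannot be aimed so precisely. This decouples close pairs from separated pairs. For close pairs, the repulsion itself makes $x_2\cdot P$ monotone. For separated pairs we use the one-electron dynamics, and this is the only place where $|\nu|<1$ is needed. The multipliers are in the tradition of Morawetz~\cite{Morawetz} and Lavine~\cite{Lavine}.

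Section~\ref{sec:results} contains the statements and Section~\ref{sec:tools} some tools. The diffraction estimate is proved in Section~\ref{sec:flux}, the resolvent bound in Section~\ref{sec:bound} and the main theorem in Section~\ref{sec:construction}. Two lemmas on operators in $\R^3$ are placed in appendices.

\section{Main results}\label{sec:results}

\subsection{The distinguished extension}
We take $m=c=\hbar=1$ and $D_0=\alpha\cdot p+\beta$, with $p=-i\nabla$ and the usual Dirac matrices. The Hilbert space is $L^2=L^2(\R^6,\C^4\otimes\C^4)$, and its scalar product is antilinear in the first variable. We write $\ps x=(1+|x|^2)^{1/2}$, $\hat x=x/|x|$ and
$$y=x_1-x_2,\qquad P=p_1+p_2,\qquad K=|P|.$$
At fixed $y$, the operator $P$ is the momentum conjugate to $x_1$, and also to $x_2$.

Let $\cX$ be the space of all $\psi\in L^2$ which satisfy~\eqref{eq:cond}. For one electron with $\nu\ne0$ and $(D_0-\nu/|x|)\psi\in L^2$, the analogous condition $\psi/|x|\in H^{-1/2}$ is equivalent to $\psi\in H^{1/2}$. Thus~\eqref{eq:cond} is a two-electron form of the classical criterion. The space $H^{1/2}(\R^6)$ itself cannot be used, since it does not even contain the domain of the free operator~\cite{DO}.

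\begin{thm}[Distinguished extension for two electrons]\label{thm:main}
For every $\bar\nu<1$ there is a $\gamma_0>0$ such that the following holds for any number and positions of the nuclei, all $|\nu_m|\le\bar\nu$ and all $|\gamma|\le\gamma_0$.

\smallskip\noindent$(i)$ The operator $H_{\rm DC}$, defined on $C_c^\infty(\R^6)$, has exactly one self-adjoint extension with domain contained in $\cX$. This domain is
$$\mathcal D=\{\psi\in\cX\ :\ H_{\rm DC}\psi\in L^2\text{ in the sense of distributions}\}.$$

\noindent$(ii)$ The extension commutes with the exchange of the two electrons. It therefore restricts to a self-adjoint operator on antisymmetric functions.

\smallskip\noindent$(iii)$ It is continuous in $\gamma$ in the strong resolvent sense. At $\gamma=0$ it is the closure of $h\otimes1+1\otimes h$, where $h$ is the distinguished one-electron operator.
\end{thm}

\begin{remark}
Bounded perturbations do not change the domain. One may therefore add any charge distribution with a bounded potential, or a bounded vector potential.
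\end{remark}

\subsection{A resolvent bound}
The problem is local and the mass terms are bounded. It is thus enough to study the homogeneous operator $H=T+U-V$, where
$$T=\alpha^{(1)}\cdot p_1+\alpha^{(2)}\cdot p_2,\qquad U=\frac\gamma{|y|},\qquad V=\frac{\nu_1}{|x_1|}+\frac{\nu_2}{|x_2|}.$$
We introduce the norm
$$\|u\|_X^2=\sum_{j=1}^2\big\|K^{-1/2}|x_j|^{-1}u\big\|^2$$
and the dual norm $\|\cdot\|_{X^*}$. By Hardy's inequality, $\cX=L^2\cap X$ for one nucleus at the origin. Its dual is $\cX^*=L^2+X^*$.

\begin{thm}[Uniform resolvent bound]\label{thm:bound}
For every $\bar\nu<1$ there are $\gamma_0>0$ and $C$ such that
$$\boxed{\|\psi\|_{\cX}\le C\,\|(H\pm i)\psi\|_{\cX^*}}$$
for all $|\nu_1|,|\nu_2|\le\bar\nu$, all $|\gamma|\le\gamma_0$ and all Schwartz functions $\psi$.
\end{thm}

In the proof we assume $\gamma>0$. Negative $\gamma$ are reached by changing $H$ into $-H$ and $\alpha$ into $-\alpha$, and $\gamma=0$ by continuity. Constants may always depend on $\bar\nu$.

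\section{Preliminaries}\label{sec:tools}

\subsection{Weighted inequalities in $\R^3$}
For $\mu\ge0$, let $H^s_\mu$ have the norm $\|(\mu^2+|p|^2)^{s/2}w\|$. The following facts are uniform in $\mu$. They follow from the Hardy and Sobolev inequalities, by duality and interpolation.
\begin{itemize}
\item[(H1)] $|x|^{-1}$ maps $H^s_\mu$ into $H^{s-1}_\mu$ for $0\le s\le1$.
\item[(H2)] A bounded function with $|\nabla\zeta|\le C(\mu+|x-x'|^{-1}+|x-x''|^{-1})$ is a multiplier of $H^s_\mu$ for $|s|\le1$. It may be operator-valued. After exchanging $x$ and $p$, this bounds Fourier multipliers on weighted spaces.
\item[(H3)] For functions supported in $\{|x|\le Cr\}$ and $0\le s\le5/4$, the norms of $H^{-s}_1$ and $H^{-s}_{\max(1,1/r)}$ are equivalent.
\end{itemize}

Next, let $\ell$ be Lipschitz and let $|\partial^k\sigma(p)|\le C_k(\mu+|p|)^{m-|k|}$ for all $k$, with $0\le m\le1$. Then
\begin{equation}\label{eq:Cal}
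\big\|[\sigma(p),\ell(x)]\big\|_{H^{-s}_\mu\to H^{1-m-s}_\mu}\le C\|\nabla\ell\|_\infty,\qquad0\le s\le1-m.
\end{equation}
For $m=1$ this is the commutator theorem of Calder\'on~\cite{Calderon} and Coifman-Meyer~\cite{CM}. With $\lambda=(\mu^2+|p|^2)^{1/2}$, the case $m=s=0$ follows from $\lambda[\sigma,\ell]=[\lambda\sigma,\ell]-[\lambda,\ell]\sigma$. Interpolating the family $\lambda^{1-z}[\sigma\lambda^{z-m},\ell]$ gives $s=0$ for all $m$. Duality and a second interpolation give the rest. We often combine~\eqref{eq:Cal} with the identity $[\sigma,\ell^{-1}]=-\ell^{-1}[\sigma,\ell]\ell^{-1}$.

We also use the standard pseudodifferential calculus for the classes $S^{m,n}$ of symbols of order $m$ in $p$ and $n$ in $x$~\cite[Ch.~18]{Hormander}.

Finally, let $\sA=(x\cdot p+p\cdot x)/2$ and $\sL=(1+\sA^2+|x\times p|^2)^{1/2}$. Note that $|p|^a\sA=(\sA-ia)|p|^a$. For a spherical harmonic $\mathcal Y_l$ one has the classical formula (see~\cite{Herbst,Yafaev})
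\begin{equation}\label{eq:Gamma}
|p|^{-a}\frac{\mathcal Y_l}{|x|^{b}}=2^{-a}\,\frac{\Gamma(\frac{l+b-a}2)\,\Gamma(\frac{l+3-b}2)}{\Gamma(\frac{l+b}2)\,\Gamma(\frac{l+3-b+a}2)}\;\frac{\mathcal Y_l}{|x|^{b-a}}.
\end{equation}
By the Mellin transform and Stirling's formula, if $w$ contains only angular momenta $\ge l$, then
\begin{equation}\label{eq:Mellin}
\big\||x|^c|p|^{-a}w\big\|\asymp\big\|\sL^{-a}|x|^{c+a}w\big\|\qquad\text{for }a\ge0,\quad-\tfrac32-l<c<\tfrac32+l-a.
\end{equation}
In particular, for $3/4\le a\le5/4$,
\begin{equation}\label{eq:three}
\big\||x|^{-a}|p|^{\frac12-a}w\big\|\asymp\big\||p|^{\frac12-a}|x|^{-a}w\big\|\asymp\big\|\sL^{-a}|p|^{\frac12}w\big\|.
\end{equation}
For functions on $\R^6$ we call $Y^{(j)}_a$ the norm~\eqref{eq:three} in the variables $(x_j,P)$, at fixed $y$. We call $Z_a$ the same norm in $(x_1,p_1)$, at fixed $x_2$. Thus $\|u\|_X\asymp Y^{(1)}_1(u)+Y^{(2)}_1(u)$ and
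\begin{equation}\label{eq:X}
\|u\|_X\le C\|K^{1/2}u\|,\qquad\|K^{-1/2}Vu\|\le C\|u\|_X.
\end{equation}
Bounded functions of $y$ act boundedly on $X$. So do multipliers $\sigma(P)$ with $|\partial^k\sigma|\le C_kK^{-|k|}$, and for these $[V,\sigma(P)]$ maps $X$ into $X^*$, by~\eqref{eq:Cal}.

\subsection{Wave packets}
Fix a real $\xi\in C_c^\infty(-1,1)$ with $\sum_k\xi(s-k)^2=1$. For $N\ge1$ set $\xi_k=\xi(N^{-1}\log K-k)$.

\begin{lemma}[Slow partition of unity]\label{lem:slow}
Uniformly in $N$, we have $\sum_kY_a^{(j)}(\xi_ku)^2\asymp Y^{(j)}_a(u)^2$ for $a\in\{3/4,1\}$, and
$$\sum_k\|\xi_kf\|^2_{X^*}\le C\|f\|_{X^*}^2,\qquad\sum_k\big\|[V,\xi_k]u\big\|_{X^*}^2\le\frac C{N^2}\|u\|_X^2.$$
\end{lemma}

\begin{proof}
The first two statements are (H2) for the $\ell^2$-valued multiplier $(\xi_k)_k$ and its transpose. For the last one, \eqref{eq:Gamma} shows that $K^{-1/2}|x_j|^{-1}K^{-1/2}$ acts in angular momentum $l$ as a function $v_l(\sA)$ with $|v_l'(s)|\le C(1+l^2+s^2)^{-1}$. Conjugation by $K^{i\tau}$ shifts $\sA$ by $\tau$. Hence $\|[V,K^{i\tau}]\|_{X\to X^*}\le C|\tau|\ps\tau^3$. Now write $\xi_k=\int\hat\xi(\tau)e^{-ik\tau}K^{i\tau/N}d\tau$ and use Bessel's inequality in $k$.
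\end{proof}

An \emph{$N$-packet} is a Schwartz function $u$ with spectrum in $\{e^{-N}\le K\le e^N\}$, together with a splitting $Hu=f'+f''$. We attach to it the numbers
$$\ff=\|f'\|_{X^*},\qquad\fe=\|K^{-1/2}f''\|+\|u\|^{1/2}\|f''\|^{1/2},\qquad\fm=\|u\|_X+\ff+\fe.$$
They are invariant under the scaling $u\mapsto\lambda^{5/2}u(\lambda\,\cdot)$. A packet is \emph{$\eta$-small} if $\fm=1$ and $\gamma,\fe\le\eta$. We always write
$$F=(T+U)u=Vu+f'+f''.$$
This function has its spectrum in the same shell as $u$. By~\eqref{eq:X}, $\|K^{-1/2}F\|\le C\fm$ with $C$ independent of $N$.

If $\sigma\in C_c^\infty(\R^3\setminus\{0\})$, then $\sigma(P)u$ is again a packet, the commutator with $V$ being put into $f'$. Since $\sigma(P)$ is a convolution with a Schwartz function, we also have
\begin{equation}\label{eq:band}
\big\||x_j|^{-a}\sigma(P)w\big\|\le C_\sigma\big\|\ps{x_j}^{-a}w\big\|,\qquad0\le a\le1.
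\end{equation}

\section{The flux between close and separated pairs}\label{sec:flux}

In this section $u$ is an $N$-packet with $\fm\le1$, the coupling $\gamma$ is small, and $\lesssim$ allows constants depending on $N$. In particular $\|F\|+\||x_j|^{-1}u\|\lesssim1$.

We call a bounded symmetric operator $G$ \emph{admissible} if its commutators with $|x_j|$ and $\ps{x_j}$ are bounded. For such a $G$,
\begin{equation}\label{eq:adm}
|\Im\ps{Gu,F}|\lesssim1,
\end{equation}
with a constant depending on these norms. Indeed, we may replace $G$ by $\sigma(P)G\sigma(P)$, with $\sigma=1$ on the spectrum of $u$. Then $\|Gu\|_X\lesssim1$ by~\eqref{eq:band}, which takes care of $f'$. The term $f''$ gives at most $\|G\|\fe^2$. For $Vu$ use $[G,|x_j|^{-1}]=-|x_j|^{-1}[G,|x_j|]|x_j|^{-1}$.

We work in the coordinates $(x_2,y)$, whose conjugate momenta are $P$ and $p:=p_1$. We write $\|w\|_s=\|\ps p^sw\|$ and
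$$\ba=\alpha^{(1)}-\alpha^{(2)},\qquad\bb=\alpha^{(1)}+\alpha^{(2)},\qquad T_0=\ba\cdot p,\qquad T_0'=\bb\cdot p.$$
Then $T=T_0+\alpha^{(2)}\cdot P$. Its companion is $T'=\alpha^{(1)}\cdot p_1-\alpha^{(2)}\cdot p_2=T_0'-\alpha^{(2)}\cdot P$. The product $TT'=T'T=2P\cdot p-K^2$ is scalar and of \emph{first} order in $y$. Commuting it with a function $q(y)$ gives
\begin{equation}\label{eq:alg}
\boxed{2P\cdot\nabla q=T'(\ba\cdot\nabla q)+(\bb\cdot\nabla q)T.}
\end{equation}
At $P=0$ we obtain
\begin{equation}\label{eq:alg0}
T_0T_0'=T_0'T_0=0,\qquad T_0^2+T_0'^2=4|p|^2,\qquad T_0'(\ba\cdot\nabla q)=-(\bb\cdot\nabla q)T_0.
\end{equation}

\subsection{A bound on the flux}
The radii $r$ and $\delta$ below are powers of $2$. Let $\sum_r\zeta(y/r)=1$ be a smooth partition of unity, with $\zeta$ supported in $\{1/2\le|y|\le2\}$. Put
$$n_r=r^{-1/2}\|\zeta(y/r)u\|_{-1/2},\qquad\cN_\delta=\sum_{r\ge\delta}(\delta/r)^{1/4}n_r.$$
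The relative velocity of the electrons is of order $1/|p|$. One can therefore think of $n_r^2$ as the flux through the sphere $|y|=r$.

\begin{lemma}[Flux bound]\label{lem:flux}
There is a radius $\delta_0$, comparable to $\gamma$ with constants depending on $N$, such that $n_r\lesssim1$ for all $r\ge\delta_0$.
\end{lemma}

\begin{proof}
\step{Step 1. A one-sided smoothing operator.}
After a finite partition of unity we may assume that $|P-P_0|\le|P_0|/20$ on the spectrum of $u$. Choose an orthonormal basis with $e_k\cdot P_0=|P_0|/\sqrt3$, and let $e$ be one of the six vectors $\pm e_k$. With $\varsigma=\sgn(e\cdot P_0)$ we have $\varsigma e\cdot P\ge K/2$ on the spectrum. Set $t=e\cdot y$, $\delta=r/8$ and $\mu=\max(1,1/\delta)$.

We need an operator of order $-1/2$ which does not see the singularity of $U$. As in the theory of boundary problems~\cite{Grubb}, we take one which preserves supports in a half-space. Let
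$$\lambda(p)=1+\int(1-e^{ip\cdot w})\,\frac{k_1(\hat w)\,k_2(|w|)}{|w|^{7/2}}\,dw.$$
Here $k_1,k_2\ge0$ are smooth, $k_1\not\equiv0$ is supported in $\{e\cdot\hat w>0\}$, and $k_2$ is supported in $[0,1]$ and equals $1$ near $0$. Then $\lambda$ is a symbol of order $1/2$ and $\Re\lambda\ge c\ps p^{1/2}$. By the L\'evy-Khintchine formula, $1/\lambda=\int_0^\infty e^{-s\lambda}ds$ is the characteristic function of a probability measure on $\{e\cdot w\ge0\}$. Define
$$\Phi=\mu^{-1/2}\lambda(p/\mu)^{-1},\qquad\phi=\Phi u.$$
The values of $\Phi^{\pm1}w$ on $\{t>\delta\}$ depend only on those of $w$ on this set, and $\Phi^{-1}$ has range at most $\delta$. The six half-spaces $\{t>2\delta\}$ cover the support of $\zeta(y/r)$. Hence (H2) and (H3) give
\begin{equation}\label{eq:nr}
n_r^2\lesssim\sum_e\delta^{-1}\|\phi\|^2_{L^2(\Omega)},\qquad\Omega=\{t>2\delta,\ |y|\le20\delta\}.
\end{equation}

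\step{Step 2. A commutator identity.}
Let $q$ be a real function of $y$, and possibly of $P$, which vanishes for $t\le\delta$ and satisfies $|q|+|y||\nabla_yq|\le C_q$. Set
$$Q=\tfrac12(qT'+T'q),\qquad G=\Phi^*Q\Phi,\qquad I=\delta^{1/4}\big\||y|^{-3/4}\phi\big\|_{L^2(t>\delta)}.$$
In $T'$ we cut off $P$ smoothly outside the spectrum of $u$. We claim that
\begin{equation}\label{eq:id}
2\ps{\phi,P\cdot\nabla q\,\phi}=2\Im\ps{Gu,F}+\Re\ps{\Phi F,\bb\cdot\nabla q\,\phi}+O\big(C_q\gamma\delta^{-1}I^2\big).
\end{equation}
Let $\ell=\max(|y|,\delta)$ and $\phi_+=1_{t>\delta}\phi$, so that $\|\ell^{-1}\phi_+\|\le\delta^{-1/2}I$. On $\{t>\delta\}$ we have
$$\Phi F=(T+\gamma\ell^{-1})\phi+\gamma\ell^{-1}\tilde\phi,\qquad\tilde\phi=-[\Phi,\ell]\,\ell^{-1}\Phi^{-1}\phi_+.$$
By~\eqref{eq:Cal}, $[\Phi^{-1},\ell]$ maps $L^2$ into $H^{1/2}_\mu$. Hence $[\Phi,\ell]=-\Phi[\Phi^{-1},\ell]\Phi$ maps $H^{-1/2}_\mu$ into $H^1_\mu$. Since $\ell^{-1}\Phi^{-1}=\Phi^{-1}\ell^{-1}+\ell^{-1}[\Phi^{-1},\ell]\ell^{-1}$, it follows that $\|\tilde\phi\|_{H^1_\mu}\lesssim\delta^{-1/2}I$. By Hardy's inequality,
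$$|\ps{Q\phi,\gamma\ell^{-1}\tilde\phi}|\le\gamma\|\ell^{-1}\phi_+\|\,\|\ell Q\ell^{-1}\tilde\phi\|\lesssim C_q\gamma\delta^{-1}I^2.$$
On the other hand, \eqref{eq:alg} and its adjoint give
$$2\Im\ps{Q\phi,(T+\gamma\ell^{-1})\phi}=2\ps{\phi,P\cdot\nabla q\,\phi}-\Re\ps{T\phi,\bb\cdot\nabla q\,\phi}-\gamma\ps{\phi,q\,\bb\cdot\nabla\ell^{-1}\,\phi}.$$
The last term is $O(C_q\gamma\delta^{-1}I^2)$. Replacing $T\phi$ by $\Phi F$ in the middle term costs the same amount. This proves~\eqref{eq:id}.

\step{Step 3. Choice of $q$.}
On $\{t>\delta\}$ take $q=\min(1,8t/|y|)\,(1-\sqrt{\delta/t})$. Then $C_q\le13$. Both factors are non-decreasing in the direction $\varsigma P$, and
$$\varsigma P\cdot\nabla q\ge\tfrac14K\delta^{1/2}|y|^{-3/2}.$$
By (H2) and~\eqref{eq:Cal}, $G$ is admissible, uniformly in $\delta$. Also $\|\Phi F\|\le\delta^{1/2}\|F\|$. Thus \eqref{eq:id} and~\eqref{eq:adm} yield $I^2\lesssim1+I+\gamma\delta^{-1}I^2$. We conclude that $I\lesssim1$ when $\delta/\gamma$ is large enough, and then use~\eqref{eq:nr}.
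\end{proof}

\subsection{Cutting out the close pairs}
Fix smooth $\chi,\bar\chi\ge0$ with $\chi^2+\bar\chi^2=1$, $\chi=0$ on $[0,2]$ and $\chi=1$ on $[4,\infty)$. Set $\chi_\delta=\chi(|y|/\delta)$ and $\bar\chi_\delta=\bar\chi(|y|/\delta)$. For $\delta_0\le\delta\le1$ define
$$\Psi=\chi_\delta u,\qquad z=[T,\chi_\delta]u=-i\ba\cdot\nabla\chi_\delta\,u,\qquad\cR=T\Psi-\chi_\delta F=z-U\Psi.$$
We say that $S$ has \emph{order $-1$} if $S$ gains one derivative in $y$ and $[y,S]$ gains two. The term $z$ has the large factor $1/\delta$, but the next lemma shows that it is controlled by the flux.

\begin{lemma}[Cutoff errors]\label{lem:cut}
$(i)$ If $S$ has order $-1$ and $w$ is supported in $\{|y|\le4\delta\}$, then
$$|\ps{\Psi,Sw}|\lesssim\cN_\delta\,\delta^{1/2}\|w\|_{-1/2},\qquad|\ps{\chi_\delta Tu,Sw}|+|\ps{\chi_\delta T_0u,Sw}|\lesssim\delta^{1/2}\|w\|_{-1/2}.$$
The same holds with $\chi_\delta^2$ in place of $\chi_\delta$.

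\noindent$(ii)$ We have $\|\cR\|_{-1}\lesssim\cN_\delta$. Let $m(x_1)$ and $s(p)$ be real vector symbols of orders $0$ and $-1$. Put $v=(\alpha^{(1)}\cdot p)s$ and $M=m\cdot v+v\cdot m$. Then $|\Im\ps{M\Psi,\cR}|\lesssim\cN_\delta$.

\noindent$(iii)$ If $g$ is a bounded symmetric operator acting only on $x_2$ at fixed $y$, then $|\Im\ps{g\Psi,z}|\lesssim\|g\|\cN_\delta$.
\end{lemma}

\begin{proof}
By (H3), $\|w\|_{-s}\lesssim\delta^{s-1/2}\|w\|_{-1/2}$ for $1/2\le s\le5/4$. Summing over dyadic shells in the same way,
$$\big\||y|^{-1}\Psi\big\|_{-s}\lesssim\delta^{s-1}\cN_\delta\quad(s=\tfrac12,\tfrac34),\qquad\|z\|_{-1/2}\lesssim\delta^{-1/2}\cN_\delta.$$
This gives the bound on $\cR$. We also have
\begin{equation}\label{eq:Tu}
Tu=F-Uu,\qquad T_0u=F-Uu-\alpha^{(2)}\cdot Pu.
\end{equation}
By \eqref{eq:alg} and~\eqref{eq:alg0}, $T'z=-i\nabla\chi_\delta\cdot(2Pu-\bb Tu)$ and $T_0'z=i\bb\cdot\nabla\chi_\delta\,T_0u$. Therefore
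\begin{equation}\label{eq:Tz}
\|T'z\|_{-1/2}+\|T_0'z\|_{-1/2}\lesssim\delta^{-1/2}.
\end{equation}

For $(i)$, write $\Psi=y\cdot(\hat y|y|^{-1}\Psi)$ and $ySw=S\,yw+[y,S]w$. The two resulting terms are bounded by $\||y|^{-1}\Psi\|_{-1/2}\,\delta\|w\|_{-1/2}$ and by $\||y|^{-1}\Psi\|_{-3/4}\|w\|_{-5/4}$. This proves the first inequality. The second follows from the first and~\eqref{eq:Tu}.

For $(ii)$, we have $2\Im\ps{M\Psi,U\Psi}=2\Re\ps{m\Psi,i[U,v]\Psi}$ and $[U,v]=\gamma|y|^{-1}[v,|y|]|y|^{-1}$. By~\eqref{eq:Cal} this term is $O(\gamma\delta^{-1}\cN_\delta^2)$. Next let $S=(m\cdot s+s\cdot m)/2$. It is symmetric, has order $-1$ and commutes with $\alpha^{(2)}\cdot p_2$. Hence $M=T'S+ST+E$, where $E\in S^{-1,-1}$ in the variable $x_1$. Since $T\Psi=\chi_\delta Tu+z$ and $\ps{Sz,z}$ is real,
$$\Im\ps{M\Psi,z}=\Im\ps{S\Psi,T'z}+\Im\ps{S\chi_\delta Tu,z}+\Im\ps{E\Psi,z}.$$
We conclude with $(i)$, \eqref{eq:Tz} and $\|E\Psi\|_1\lesssim\|\ps{x_1}^{-1}u\|\lesssim1$.

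For $(iii)$, let $W=(1+4|p|^2)^{-1}$. By~\eqref{eq:alg0}, $z=Wz+WT_0'(T_0'z)+T_0(T_0Wz)$. The first two terms are handled by $(i)$ and~\eqref{eq:Tz}. The third one contributes $\ps{g(\chi_\delta T_0u+z),T_0Wz}$. Here $\ps{gz,T_0Wz}$ is real, and $(i)$ applies to the rest.
\end{proof}

\begin{lemma}[Local decay]\label{lem:Morrey}
Let $\Psi_0=\chi_{\delta_0}u$ and $\omega_j=p_j/\ps{p_j}$. For $j=1,2$ and $R\ge1$,
$$R^{-1/2}\big\|1_{|x_j|\le R}\Psi_0\big\|+\big\||x_j|^{-3/4}\Psi_0\big\|+\big\|\ps{x_j}^{-3/2}(x_j\times\omega_j)\Psi_0\big\|\lesssim1.$$
\end{lemma}

\begin{proof}
By symmetry take $j=1$, and drop the index. In Lemma~\ref{lem:cut}$(ii)$ choose $m=x(R^2+|x|^2)^{-1/2}$ and $s=p\ps p^{-2}$. The operator $\chi_{\delta_0}M\chi_{\delta_0}$ is admissible, uniformly in $R$. Hence $\ps{\Psi_0,i[T,M]\Psi_0}\lesssim1$. Up to a term in $S^{-1,-2}$, this commutator equals $2\omega\cdot(\nabla m)\omega$. We obtain
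$$\int\frac{R^2|\omega\Psi_0|^2+|(x\times\omega)\Psi_0|^2}{(R^2+|x|^2)^{3/2}}\lesssim1.$$
It remains to remove the factor $\omega$ in the first term. Write $1=\sigma_0(p)+\sigma_1(p)\cdot\omega$ with symbols of order $0$, where $\sigma_0$ is supported in $\{|p|\le e^{-N}/4\}$. On this set $|T|\ge K/2$, so that $\|\sigma_0\Psi_0\|\lesssim\|T\Psi_0\|_{-1}\lesssim1$. The multiplier $\sigma_1$ is bounded on the weighted space. This proves the first and third bounds. The second follows from the first by a dyadic sum, since $\||x|^{-1}u\|\lesssim1$.
\end{proof}

\subsection{The diffraction estimate}
We now show that the flux is not only bounded, but small at some radius. The source $\ff$ need not be small for this.

\begin{prop}[A radius with small flux]\label{prop:good}
For all $N$, $\Lambda_0$ and $\eps>0$ there are $\Lambda_1$ and $\eta>0$ with the following property. For every $\eta$-small $N$-packet there is a $\delta\in[\Lambda_0\gamma,\Lambda_1\gamma]$ such that $\cN_\delta\le\eps$.
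\end{prop}

\begin{proof}
We keep the setting of the proof of Lemma~\ref{lem:flux}, with the same $e,\varsigma,t,\Phi$. We use three parameters $1\ll\kappa\ll\kappa'\ll1/\theta$, all powers of $2$. Put $R=\kappa/\theta$ and $R'=\kappa'/\theta$, and assume $4\delta_0\le\delta\le\theta$. Constants denoted $C'$ may depend on these parameters, but those implicit in $\lesssim$ may not. Set $\rho_\delta=\min(|y|/\delta,\delta/|y|)^{1/4}$ and
$$d_\delta=\|\rho_\delta F\|+\sum_j\big\|\rho_\delta\ps{x_j}^{-3/4}\Psi_0\big\|,\qquad a_{R'}=\sum_jR'^{-3/2}\big\|1_{|x_j|\le2R'}(x_j\times\omega_j)\Psi_0\big\|.$$
By Lemma~\ref{lem:Morrey}, summing over powers of $2$,
\begin{equation}\label{eq:pigeon}
\sum_\delta d_\delta^2+\sum_{R'\ge1}a_{R'}^2\lesssim1.
\end{equation}

\step{Step 1. A multiplier supported in a narrow cone.}
We apply~\eqref{eq:id} with
$$q(y,P)=\sigma(P)\,q_1\Big(\frac t\delta\Big)\,q_2\bigg(\frac{|y\times\hat P|}{\delta\,q_3(\varsigma\theta\,y\cdot\hat P/\delta)}\bigg).$$
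The four functions are smooth and non-negative, and are chosen as follows.
\begin{itemize}
\item $\sigma$ equals $1$ on the spectrum of $u$, and has compact support in $\{\varsigma e\cdot P>K/3\}$.
\item $q_1$ is non-decreasing, equals $0$ on $(-\infty,1]$ and $1$ on $[21,\infty)$, and $q_1'>0$ on $[2,20]$.
\item $q_2$ is non-increasing, equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.
\item $q_3$ is non-decreasing, equals $20$ on $(-\infty,0]$, and $q_3(s)=s$ for $s\ge40$.
\end{itemize}
Then $\varsigma P\cdot\nabla q\gtrsim\delta^{-1}1_\Omega$ on the spectrum of $u$. On the support of $q$ we have $|y\times\hat P|\lesssim\delta+\theta|y|$, and $|y|\lesssim\delta$ wherever $t\le21\delta$ or $\varsigma y\cdot P\le0$. It follows that $q$ is a symbol of order $0$ in $y/\delta$, with seminorms $C'$, and that $|\nabla_Pq|\lesssim1/\theta$. For $|y|\ge\delta/\theta$, the function $q(y,\cdot)$ is supported at a distance $O(\theta)$ from the line $\R y$.

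The kernel of $\Phi$ has mass $\delta^{1/2}$ and decays rapidly on the scale $\delta$. Since $I\lesssim1$, this gives $|\ps{\Phi F,\bb\cdot\nabla q\,\phi}|\le C'd_\delta$. Hence
\begin{equation}\label{eq:D1}
\delta^{-1}\|\phi\|^2_{L^2(\Omega)}\lesssim|\Im\ps{G\Psi_0,\chi_{\delta_0}F}|+C'(d_\delta+\gamma/\delta).
\end{equation}
We could insert $\chi_{\delta_0}$ because $G$ only sees the set $\{t>\delta\}$.

Let $\cS=\Phi^*T'\Phi$, a Fourier multiplier with bounded gradient, and let $G_1=(q\cS+\cS q)/2$. Call an operator \emph{negligible} if it lies in $S^{-1,-1}$ in the variable $y/\delta$, together with its $P$-derivatives, with seminorms $C'$. The operators $G-G_1$ and $[q,\cS]$ are negligible. A negligible $E$ satisfies
\begin{equation}\label{eq:negl}
\|\rho_\delta^{-1}E\Psi_0\|\le C',\qquad\big\|\ps{x_j}^{-a}Ew\big\|\le C'\big\|\rho_\delta\ps{x_j}^{-a}w\big\|\quad(|a|\le1).
\end{equation}
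For the first bound, use Hardy's inequality and
$$\big\|\ps{\delta p}^{-1/2}\ps{y/\delta}^{-3/4}\Psi_0\big\|\lesssim\sum_{r\ge\delta_0}\min\big((r/\delta)^{1/2},(\delta/r)^{1/4}\big)n_r\lesssim1.$$
The second holds because $E\rho_\delta^{-1}$ and $[x_j,E]\rho_\delta^{-1}$ are bounded. We may therefore replace $G$ by $G_1$ in~\eqref{eq:D1}.

\step{Step 2. The nuclear potential.}
Recall that $\chi_{\delta_0}F=V\Psi_0+\chi_{\delta_0}(f'+f'')$. Set
$$\cW=\sum_j\big\|\ps{x_j}^{-3/4}G_1\Psi_0\big\|.$$
The term $f''$ contributes $O(\fe^2)$, and $f'$ contributes $O(\cW)$ by~\eqref{eq:band}. To treat $V$, let $\ell=(R^2+|x_j|^2)^{1/2}$. By~\eqref{eq:Cal} with $x$ and $p$ exchanged, $\|[G_1,\ell]\|\lesssim1/\theta$. By Lemma~\ref{lem:Morrey},
$$|\Im\ps{G_1\Psi_0,\ell^{-1}\Psi_0}|\lesssim\theta^{-1}\|\ell^{-1}\Psi_0\|^2\lesssim1/\kappa.$$
The remainder $|x_j|^{-1}-\ell^{-1}$ is $O(|x_j|^{-1}\ps{x_j/R}^{-2})$. It contributes at most
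$$C\big\||x_j|^{-3/4}G_1\Psi_0\big\|\,\big\||x_j|^{-1/4}\ps{x_j/R}^{-2}\Psi_0\big\|\lesssim R^{1/4}\cW.$$
Altogether,
\begin{equation}\label{eq:D2}
\delta^{-1}\|\phi\|^2_{L^2(\Omega)}\lesssim\kappa^{-1}+\kappa^{1/4}\theta^{-1/4}\cW+\fe^2+C'(d_\delta+\gamma/\delta).
\end{equation}

\step{Step 3. The uncertainty principle.}
We estimate the term $j=1$ of $\cW$ and write $x=x_1$. The term $j=2$ is treated in the same way, in the coordinates $(x_1,y)$.

Let $\tilde q=\chi_{\delta/\theta}q$. Up to a negligible operator, $G_1=\tilde q\cS+\cS(q-\tilde q)$. Since $q-\tilde q$ is supported in $\{\delta\le|y|\le4\delta/\theta\}$, we may replace $G_1$ by $\tilde q\cS$ at the cost $C'd_\delta$.

Fix $y$ and let $\perp$ denote the component orthogonal to $y$. We have $|P_\perp|\lesssim\theta$ on the support of $\tilde q$. The two-dimensional Hardy inequality $\||x_\perp|^{-3/4}w\|\le C\||P_\perp|^{3/4}w\|$ then gives
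\begin{equation}\label{eq:tube}
\big\|\ps x^{-3/4}\tilde qw\big\|\lesssim\theta^{3/4}\min\Big(\|\tilde qw\|,\ \big\|\ps{\theta x}^{-3/4}w\big\|\Big).
\end{equation}
For the second bound, apply it to $w'=\ps{\theta x}^{-3/4}\tilde qw$. By (H2), $\|w'\|+\theta^{-1}\|P_\perp w'\|\lesssim\|\ps{\theta x}^{-3/4}w\|$. Then use $\ps x^{-3/4}\lesssim(|x|^{-3/4}+\theta^{3/4})\ps{\theta x}^{-3/4}$.

Now split $\Psi_0=w+(\Psi_0-w)$, where $w$ is a smooth cutoff of $\Psi_0$ to $\{|x|\le2R'\}$, equal to $\Psi_0$ on $\{|x|\le R'\}$. By \eqref{eq:tube} and Lemma~\ref{lem:Morrey}, the part $\Psi_0-w$ contributes $O(R'^{-1/4})$ to $\cW$. The part $w$ contributes $O(\theta^{3/4}\|\tilde q\cS w\|)$. Let $\omega=\delta p/\ps{\delta p}$, so that $|\cS|\lesssim|\omega|+\delta$. Since $\delta/\ps{\delta p}\le1/\ps p$, we have
$$\|w\|\lesssim R'^{1/2},\qquad\|(x\times\omega)w\|\le\|(x\times\omega_1)w\|\lesssim R'^{3/2}a_{R'}+R'^{1/2}.$$

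For a unit vector $\mathbf n$, consider the convex function $\Upsilon(P)=(\theta^2+|P\times\mathbf n|^2)^{1/2}$. Since $x=i\nabla_{p}$ at fixed $p_2$,
\begin{equation}\label{eq:unc}
-i\sum_{k}\big[(x\times\omega)_k,(\nabla\Upsilon\times\omega)_k\big]=|\omega|^2\Delta\Upsilon-\omega\cdot(\nabla^2\Upsilon)\omega+O(\delta).
\end{equation}
The main term is $|\omega|^2$ times the trace of $\nabla^2\Upsilon$ on the plane $\omega^\perp$. This plane contains a direction orthogonal to $\mathbf n$. The trace is therefore $\gtrsim1/\theta$ on the tube $\mathcal T_{\mathbf n}=\{|P\times\mathbf n|\lesssim\theta\}$, and it is non-negative everywhere. Thus, for any Schwartz function $w'$,
$$\|1_{\mathcal T_{\mathbf n}}\omega w'\|^2\lesssim\theta\|w'\|\big(\|(x\times\omega)w'\|+\delta\|w'\|\big).$$
Take a smooth partition $\sum_{\mathbf n}\zeta_{\mathbf n}^2=1$ of the sphere into caps of radius $\theta$. Apply the last inequality to $w'=\chi_\delta\zeta_{\mathbf n}(\hat y)w$ and sum over $\mathbf n$. The commutators of $\chi_\delta\zeta_{\mathbf n}$ with $\cS$ and $\omega$ are negligible, so~\eqref{eq:negl} yields
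$$\|\tilde q\cS w\|^2\lesssim\theta R'^2a_{R'}+\theta R'+C'd_\delta.$$
We have proved that
\begin{equation}\label{eq:D3}
\theta^{-1/4}\cW\lesssim\kappa'^{-1/4}+\kappa'(a_{R'}+\theta)^{1/2}+C'd_\delta^{1/2}.
\end{equation}

\step{Step 4. Choice of the parameters.}
Insert~\eqref{eq:D3} into~\eqref{eq:D2} and recall~\eqref{eq:nr}. The finitely many pieces of $u$ and directions $e$ are treated together.

Choose $\kappa$ large, and then $\kappa'$. By~\eqref{eq:pigeon} we can choose $\theta$ such that $a_{R'}+\theta$ is as small as we wish. This $\theta$ lies in a finite set independent of $u$, so $C'$ is now fixed.

By~\eqref{eq:pigeon} again, for any $J$ there are $J$ consecutive radii $\delta$ at which $d_\delta+\gamma/\delta$ is as small as we wish. They lie in a range $[\Lambda_0\gamma,\Lambda_1\gamma]$ independent of $u$. For small $\eta$, the $J$ corresponding numbers $n_{8\delta}$ are then small. At the first of these radii, the remaining terms in $\cN$ add up to $O(2^{-J/4})$ by Lemma~\ref{lem:flux}. Enlarging $\Lambda_1$ by a factor $8$ concludes the proof.
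\end{proof}

\section{Proof of the resolvent bound}\label{sec:bound}

In this section, constants denoted $C$ do \emph{not} depend on $N$. The others are denoted $C_N$. The point of the next two propositions is that the coefficient of $\ff$ is independent of $N$.

\subsection{Close pairs}
Let $\mathcal I_\Lambda=\bar\chi\big(|y|K/(\Lambda\gamma)\big)$. By (H2) it is uniformly bounded on $X$.

\begin{prop}[Close pairs]\label{prop:in}
For all $N$, $\Lambda\ge1$ and $\eps>0$ there is an $\eta>0$ such that every $\eta$-small $N$-packet satisfies $\|\mathcal I_\Lambda u\|_X^2\le C\Lambda(\ff+\eps)$.
\end{prop}

\begin{proof}
Take $\delta\ge\max(\delta_0,2\Lambda e^N\gamma)$ from Proposition~\ref{prop:good}. Both $\delta$ and $\cN_\delta$ can be made as small as we wish, after $N$ is fixed. Let $\Theta=\bar\chi_\delta u$, and let $\sA$ generate the dilations of $x_2$ at fixed $y$. Write $H=O+T_0+U-V'$, where
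$$O=\alpha^{(2)}\cdot P-\frac{\nu_1+\nu_2}{|x_2|},\qquad|V'|\le\frac{|y|}{|x_1||x_2|}.$$

\step{Step 1. A virial identity.}
Let $g(s)=\arctan(s/3)$. The operator $O$ is symmetric and homogeneous in $x_2$, so $Og(\sA)=g(\sA-i)O$. Hence $\Im\ps{\tilde g\Theta,O\Theta}=0$ for
$$\tilde g=g(\sA)+g(\sA+i)=g_1+ig_2,\qquad g_2=\tfrac14\log\frac{\sA^2+16}{\sA^2+4}\asymp\ps\sA^{-2},$$
with $g_1$ bounded and symmetric. The operator $\sA$ commutes with $y$ and $p$. We deduce that
\begin{equation}\label{eq:virial}
\boxed{J^2:=\ps{\Theta,g_2U\Theta}=-\Im\ps{\tilde g\Theta,\bar\chi_\delta(Hu+V'u-T_0u)}.}
\end{equation}

\step{Step 2. The right side of~\eqref{eq:virial}.}
Since $g$ is analytic in a strip, $\tilde g$ is bounded for the norms $\||x_2|^{-1}K^s\cdot\|$ with $|s|\le1/2$. Applying (H2) to $e^{iy\cdot P}/(1+|y|K)$ shows that
$$Y_1^{(1)}(w)\le C\big\||x_2|^{-1}K^{-1/2}(1+|y|K)w\big\|.$$
Thus $\|\tilde g\Theta\|_X\le C+C_N\delta\le C$. The term $Hu$ therefore contributes at most $C(\ff+\fe^2)$. The term $V'u$ contributes at most $C_N\delta$.

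For $T_0u$, we have $|\Im\ps{g_1\bar\chi_\delta^2u,T_0u}|=|\Im\ps{g_1\chi_\delta u,z}|\le C_N\cN_\delta$ by Lemma~\ref{lem:cut}$(iii)$. It remains to bound $\ps{g_2u_1,\Xi}$, where $u_1=\bar\chi_\delta^2u$ and $\Xi=T_0u$. By~\eqref{eq:alg0}, $\Xi=W(1+T_0^2)\Xi$ with $W=(1+4|p|^2)^{-1}$. Hence
\begin{equation}\label{eq:g2}
\ps{g_2u_1,\Xi}=\ps{g_2u_1,W\Xi}+\big\langle g_2\big(\bar\chi_\delta^2\Xi+[T_0,\bar\chi_\delta^2]u\big),T_0W\Xi\big\rangle.
\end{equation}
We claim that
$$\|g_2^{1/2}u_1\|_{-1/2}+\|g_2^{1/2}\bar\chi_\delta^2\Xi\|_{-1/2}\le C_N\delta^{1/2}(1+J).$$
To see this, use~\eqref{eq:Tu}. The term $F$ gives $C_N\delta^{1/2}$. Each shell of radius $r\ge\delta_0$ gives $C_Nr^{1/2}$, by Lemma~\ref{lem:flux}. On $\{|y|\le4\delta_0\}$ we use $\|w\|_{-1/2}\le C\||y|^{1/2}w\|$ and $|y|^{1/2}(1+U)\le C_N\gamma^{1/2}U^{1/2}$. The factor $P$ is harmless, since a smooth compactly supported function of $P$ has a bounded commutator with $\sA$.

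We also have $\|[T_0,\bar\chi_\delta^2]u\|_{-1/2}\le C_N\delta^{-1/2}\cN_\delta$. In the right entries of~\eqref{eq:g2}, split $\Xi=\bar\chi_\delta^2\Xi+\chi_\delta^2\Xi$ and apply Lemma~\ref{lem:cut}$(i)$ to the second part. We find
$$J^2\le C(\ff+\fe^2)+C_N\big(\delta(1+J)+\cN_\delta\big)(1+J).$$
This gives $J^2\le C(\ff+\eps)$.

\step{Step 3. Conclusion.}
We have $K^{1/2}\mathcal I_\Lambda u=\sigma U^{1/2}\Theta$, where $\sigma=(|y|K/\gamma)^{1/2}\mathcal I_\Lambda$ satisfies $|\sigma|+K|\partial_K\sigma|\le C\Lambda^{1/2}$. Therefore
$$Y_1^{(2)}(\mathcal I_\Lambda u)\le C\|\ps\sA^{-1}\sigma U^{1/2}\Theta\|\le C\Lambda^{1/2}J.$$
Exchanging the electrons gives the same bound on $Y_1^{(1)}$.
\end{proof}

\subsection{Separated pairs}

\begin{prop}[Separated pairs]\label{prop:out}
For every $\eps>0$ there is a $C_\eps$ with the following property. For all $N$ there are $\Lambda$ and $\eta>0$ such that every $\eta$-small $N$-packet satisfies $\|\chi_\delta u\|_X\le\eps+C_\eps\ff$ for some $\delta\le\Lambda\gamma$.
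\end{prop}

\begin{proof}
Take $\delta$ from Proposition~\ref{prop:good}, with $\delta/\gamma$ large and $\cN_\delta$ small in terms of $N$ and $\eps$. Let $\Psi=\chi_\delta u$. By symmetry it suffices to estimate $Y_1^{(1)}(\Psi)$. We write $x=x_1$ and $Y_a=Y_a^{(1)}$. The operator $\sL$ now refers to $(x_1,p_1)$.

\step{Step 1. Bounds which are uniform in $N$.}
Decompose $u$ by Lemma~\ref{lem:slow} with $N=1$. After rescaling, the pieces are $1$-packets and their numbers $\fm^2$ have a bounded sum. Since $\delta/\gamma$ is large, Lemma~\ref{lem:Morrey} applies to each piece on the support of $\chi_\delta$. Hence
\begin{equation}\label{eq:Y34}
Y_{3/4}(\Psi)\le C.
\end{equation}
Let $\sigma_0$ be a smooth function of $|p|/K$, equal to $1$ near $0$ and supported in $[0,1/4]$. On its support $|T|\ge K/2$, so
$$\|K^{1/2}\sigma_0\Psi\|\le2\|K^{-1/2}F\|+C_N\|\cR\|_{-1}\le C.$$
By (H2), the multipliers $(1-\sigma_0)K^{1/4}|p|^{-3/4}|p_j|^{1/2}$ are bounded on $L^2(|x|^{-3/2})$. With \eqref{eq:Mellin} and~\eqref{eq:Y34}, this gives
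\begin{equation}\label{eq:L34}
\big\|\sL^{-3/4}|p_j|^{1/2}\Psi\big\|\le C,\qquad j=1,2.
\end{equation}
In particular $Z_{3/4}(\Psi)\le C$.

\step{Step 2. One-electron multipliers.}
Let $h_j=\alpha^{(j)}\cdot p_j-\nu_j/|x_j|$, so that $(h_1+h_2)\Psi=\chi_\delta(f'+f'')+\cR$. Let $M$ be either $M_0$ or $M_0+M_c$, the operators of Lemma~\ref{lem:one} acting on the first electron. They depend on an integer $l_0$ and commute with $h_2$. Thus
$$\ps{\Psi,i[h_1,M]\Psi}=2\Im\ps{M\Psi,\chi_\delta(f'+f'')+\cR}.$$

Recall that $M_0=\hat x\cdot v+v\cdot\hat x$ with $v=(\alpha^{(1)}\cdot\hat p)\hat p$. Both $\hat x$ and $v$ are bounded on $X$, by (H2) and the two forms of the norm in~\eqref{eq:three}. By Lemma~\ref{lem:one} and~\eqref{eq:L34},
\begin{equation}\label{eq:Mc}
\big\|(|p_1|+|p_2|)^{1/2}M_c\Psi\big\|\le C(l_0).
\end{equation}
Together with~\eqref{eq:X}, this gives $\|M\Psi\|_X\le C(l_0)$.

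We now show that $|\Im\ps{M\Psi,\cR}|\le C(N,l_0)\cN_\delta$. Both $\Psi$ and $\cR$ have their spectrum in $\{e^{-N}\le K\le e^N\}$. We may therefore replace $\hat x$ by its smooth truncation $m$ to frequencies $O(e^N)$, which is a symbol of order $0$. Split $v=(1-\sigma_1)v+\sigma_1v$, where $\sigma_1(p)$ equals $1$ near $0$ and is supported in $\{|p|\le e^{-N}/4\}$. Lemma~\ref{lem:cut}$(ii)$ handles the first part. For the second part, $T$ is invertible on the relevant frequencies, and $\|T\Psi\|_{-1}+\|Tm\Psi\|_{-1}\le C_N$. This part is thus bounded by $C_N\|\cR\|_{-1}$.

For $M_c$, fix $p_2$ and $|p|$ large. The set $\{K\le e^N\}$ cuts out of the sphere a cap of relative area at most $C_N|p|^{-2}$. On the sphere, $M_c\Psi$ lies in a fixed finite-dimensional space of smooth functions. Hence~\eqref{eq:Mc} gives $\|1_{e^{-N}\le K\le e^N}M_c\Psi\|_1\le C(N,l_0)$, and we use $\|\cR\|_{-1}\le C_N\cN_\delta$ once more.

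Now apply Lemma~\ref{lem:one}, first with $M_0+M_c$ and then with $M_0$. With $\cA(\Psi)=\||x|^{-3/2}(x\times\hat p)\Psi\|$, we obtain
\begin{equation}\label{eq:AZ}
Z_1(\Psi)^2+\cA(\Psi)^2\le Cl_0^{-1/2}+C(l_0)\,\ff+C(N,l_0)(\cN_\delta+\fe^2).
\end{equation}

\step{Step 3. Conclusion.}
We repeat the computation~\eqref{eq:unc}, with $\hat p$ in place of $\omega$ and with $\Upsilon=2K^{1/2}$. The trace of $\nabla^2\Upsilon$ on any plane is at least $K^{-3/2}/2$. Hence
$$-i\sum_k\big[(x\times\hat p)_k,(\nabla\Upsilon\times\hat p)_k\big]\ge\tfrac12K^{-3/2}-CK^{-1/2}|p|^{-1}\ge\tfrac14K^{-3/2}-C|p|^{-3/2}.$$
Take the expectation in $w=|x|^{-5/4}\Psi$. This gives
$$Y_{5/4}(\Psi)^2\le C\big\||x|^{-1/4}(x\times\hat p)w\big\|\,\big\||x|^{1/4}(\nabla\Upsilon\times\hat p)w\big\|+CZ_{5/4}(\Psi)^2.$$
The first factor is at most $C\cA(\Psi)$. This follows from~\eqref{eq:Mellin} with $l=1$, since $x\times\hat p=|p|^{-1}x\times p$ and $x\times p$ commutes with $|x|$. The second factor is at most $CY_1(\Psi)\le C$, by (H2) and~\eqref{eq:Mellin}.

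Finally, \eqref{eq:three} gives $Z_{5/4}\le CZ_1$ and $Y_1^2\le CY_{3/4}Y_{5/4}$. Using~\eqref{eq:Y34}, we see that $Y_1(\Psi)^8$ is bounded by a constant times the right side of~\eqref{eq:AZ}. Choose $l_0$ in terms of $\eps$ only, and then make $\cN_\delta$ and $\eta$ small. This gives $Y_1(\Psi)\le\eps/2+(C(l_0)\ff)^{1/8}\le\eps+C_\eps\ff$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}
Suppose that the theorem fails. There is then a sequence of couplings with $\gamma\to0$, and of Schwartz functions with $\|\psi\|_{\cX}=1$ and $(H\pm i)\psi\to0$ in $\cX^*$. We omit the index. Since $\|\psi\|^2\le|\ps{\psi,(H\pm i)\psi}|$, we have $\|\psi\|\to0$.

Let $\vartheta\in C_c^\infty$ equal $1$ on $[0,1]$. By Hardy's inequality, $\vartheta(K)\psi\to0$ in $X$ and $[V,\vartheta(K)]\psi\to0$ in $L^2$. We may thus assume that $\psi$ has its spectrum in $\{K\ge1\}$, and that
$$\|\psi\|_X\to1,\qquad\|\psi\|\to0,\qquad H\psi=f'+f'',\qquad\|f'\|_{X^*}+\|f''\|\to0.$$

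Fix $N$. For $k\ge0$ the functions $\psi_k=\xi_k\psi$ become $N$-packets after rescaling, with sources $\xi_kf'+[\xi_k,V]\psi$ and $\xi_kf''$. By Lemma~\ref{lem:slow},
$$\sum_k\fm_k^2\le C,\qquad\sum_k\ff_k^2\le\frac C{N^2}+o(1),\qquad\sum_k\fe_k^2=o(1).$$
For any fixed $\eta$, the packets with $\fe_k>\eta\fm_k$ contribute $o(1)$ to $\sum_k\fm_k^2$. All the others are $\eta$-small after normalization.

Summing Proposition~\ref{prop:in} over $k$ gives $\limsup\|\mathcal I_\Lambda\psi\|_X^2\le C\Lambda(1/N+\eps)$. The left side depends on neither $N$ nor $\eps$. Therefore
\begin{equation}\label{eq:tight}
\mathcal I_\Lambda\psi\to0\quad\text{in $X$, for every fixed }\Lambda.
\end{equation}

Next we use Proposition~\ref{prop:out}. For an $N$-packet and $\delta\le\Lambda\gamma$, we have $(1-\chi_\delta)u=(1-\chi_\delta)\mathcal I_{\Lambda'}u$ with $\Lambda'=2e^N\Lambda$. Hence
$$\|\psi_k\|_X\le\eps\fm_k+C_\eps\ff_k+\|\mathcal I_{\Lambda'}\psi_k\|_X.$$
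Sum the squares and use~\eqref{eq:tight}. In the limit we obtain $1\le C(\eps+C_\eps/N)$. This is false if we choose $\eps$ small and then $N$ large.\qed

\section{Construction of the distinguished extension}\label{sec:construction}

We now prove Theorem~\ref{thm:main}. We may assume that $\gamma_0\le1$.

\step{Step 1. Symmetry for one nucleus.}
Consider the homogeneous operator $H$, and let $\psi,\psi'\in\cX$ with $H\psi,H\psi'\in L^2$. Put $\vartheta_n=\vartheta(K/n)$. By~\eqref{eq:X}, $(T+U)\vartheta_n\psi=\vartheta_n(H\psi+V\psi)$ belongs to $L^2$. By Lemma~\ref{lem:rel}, $T+U$ is symmetric on such functions with bounded $P$. Therefore
$$\ps{\vartheta_n^2\psi',H\psi}-\ps{H\psi',\vartheta_n^2\psi}=\ps{\psi',[V,\vartheta_n^2]\psi}.$$
The commutator is bounded from $X$ to $X^*$, uniformly in $n$. The right side tends to $0$ when $\psi\in L^2$ has bounded $P$, because then $V\psi\in L^2$. Such functions are dense in $\cX$, so the right side tends to $0$ in general. Thus $H$ is symmetric on $\{\psi\in\cX:H\psi\in L^2\}$.

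\step{Step 2. Self-adjointness for one nucleus.}
Let $f\in L^2$. By Theorem~\ref{thm:bound}, the map $(H\pm i)\phi\mapsto\ps{f,\phi}$ is a bounded linear form on a subspace of $\cX^*$. By the Hahn-Banach theorem there is a $\psi\in\cX$ with $(H\mp i)\psi=f$ and $\|\psi\|_{\cX}\le C\|f\|$. The symmetric operator of Step 1 is therefore self-adjoint.

\step{Step 3. Several nuclei.}
Take a smooth partition of unity on $\R^3$ made of one function supported near each nucleus and one function vanishing near all of them. Its tensor square is a partition $(J_k)$ of $\R^6$. Let $\tilde J_k$ be slightly larger cutoffs, equal to $1$ on the support of $J_k$.

On the support of $\tilde J_k$, the operator $H_{\rm DC}$ differs by a bounded potential from a translate $H_k$ of an operator covered by Step 2. When the electrons are near two different nuclei, we take $\gamma=0$ in $H_k$ and translate $x_1$ and $x_2$ separately, which does not affect $P$.

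The cutoffs preserve the condition~\eqref{eq:cond}, by (H2), and have bounded commutators with $T$. Symmetry on $\mathcal D$ thus follows from Step 1. For real $\tau$, the operator $\sum_k\tilde J_k(H_k-i\tau)^{-1}J_k$ maps $L^2$ into $\mathcal D$. It is a right inverse of $H_{\rm DC}-i\tau$ up to an error of norm $O(1/|\tau|)$. Hence $H_{\rm DC}$ is self-adjoint on $\mathcal D$. Its resolvent is bounded from $L^2$ to $\cX$, uniformly in $\gamma$. Any self-adjoint extension with domain in $\cX$ is a restriction of this one, and so coincides with it. This proves $(i)$. Since $\mathcal D$ is invariant under the exchange of the electrons, $(ii)$ follows.

\step{Step 4. Dependence on $\gamma$.}
Let $\gamma_n\to\gamma$ and $f\in L^2$. The solutions $\psi_n\in\mathcal D$ of $(H_{\rm DC}-i)\psi_n=f$ are bounded in $\cX$. Any weak limit solves the limiting equation, whose solution in $\cX$ is unique. The resolvents thus converge weakly to a resolvent, and therefore strongly.

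Finally, let $\phi_1,\phi_2$ be in the domain of $h$, which is contained in $H^{1/2}$~\cite[Thm.~1]{ELS1}. Since $\ps P^{-1}\le C\ps{p_1}^{-1}\ps{p_2}$, and likewise with the indices exchanged, (H1) shows that $\phi_1\otimes\phi_2\in\cX$. At $\gamma=0$ our operator therefore extends $h\otimes1+1\otimes h$, which is essentially self-adjoint on the span of such products. This proves $(iii)$.\qed

\appendix
\section{Positive commutators for one electron}

Let $h=\alpha\cdot p-\nu/|x|$ be the distinguished massless operator on $L^2(\R^3,\C^4)$, with $|\nu|\le\bar\nu<1$. Its domain contains $H^1$. It commutes with rotations and is homogeneous under dilations. We use the theorem of Morozov and M\"uller~\cite{MM}:
\begin{equation}\label{eq:MM}
|h|\ge c\,|p|,\qquad c=c(\bar\nu)>0.
\end{equation}
Negative $\nu$ are covered by charge conjugation. Let $v=(\alpha\cdot\hat p)\hat p$, $M_0=\hat x\cdot v+v\cdot\hat x$ and $\cA(w)=\||x|^{-3/2}(x\times\hat p)w\|$. For symmetric $M$, we write $\ps{w,i[h,M]w}$ for $2\Im\ps{Mw,hw}$. Let $\Pi$ be the projection on total angular momenta at most $l_0$.

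\begin{lemma}\label{lem:one}
For all Schwartz functions $w$,
\begin{equation}\label{eq:M0}
\ps{w,i[h,M_0]w}\ge2\cA(w)^2-CZ_1(w)^2.
\end{equation}
Moreover, for each $l_0\ge1$ there is a bounded symmetric operator $M_c=\Pi M_c$ such that
$$\ps{w,i[h,M_0+M_c]w}\ge cZ_1(w)^2-Cl_0^{-1/2}Z_{3/4}(w)^2,$$
with $c>0$ and $C$ independent of $l_0$. It satisfies $\||p|^sM_cw\|\le C(l_0)\|\sL^{-1}|p|^sw\|$ for $s\in\{0,1/2\}$.
\end{lemma}

\begin{proof}
Let $\sigma(p)$ and $k(x)$ be smooth away from the origin and homogeneous of degree $0$. By (H2) both are bounded for the norm $Z_1$. Write $k/|x|=|x|^{-1}(|x|k)|x|^{-1}$ and apply~\eqref{eq:Cal} to the Lipschitz functions $|x|$ and $|x|k$. This shows that the form of $[\sigma,k/|x|]$ is bounded by $CZ_1^2$. Modulo such forms, $[|x|^{-1},M_0]$ vanishes and
$$i[\alpha\cdot p,M_0]=\sum_{j,k}\big(\alpha_j\,\partial_j\hat x_k\,v_k+v_k\,\alpha_j\,\partial_j\hat x_k\big)\equiv2\sum_{j,k}\hat p_j(\partial_j\hat x_k)\hat p_k.$$
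The last form equals $2\cA^2$, which proves~\eqref{eq:M0}.

Let $g=\frac4\pi\arctan$ and define
$$M_c=\Pi\big(\sgn(h)\,g(\sA)-M_0\big).$$
Note that $\sgn(h)$ commutes with $\sA$. On the range of $\Pi$, the multiplier $M_0+M_c$ equals $\sgn(h)g(\sA)$, and by homogeneity
$$i\big[h,\sgn(h)g(\sA)\big]=2|h|^{1/2}\,\Im g(\sA+i/2)\,|h|^{1/2}\ge c\,|h|^{1/2}\ps\sA^{-2}|h|^{1/2}.$$
By~\eqref{eq:MM}, $|p|^{1/2}|h|^{-1/2}$ is bounded, and it commutes with $\sA$. The last form is therefore at least $cZ_1(\Pi w)^2$. On the range of $1-\Pi$ we use~\eqref{eq:M0} and $Z_1((1-\Pi)w)\le Cl_0^{-1/4}Z_{3/4}(w)$. This proves the commutator bound.

It remains to show that $M_c$ decays in $\sA$. With $D=\alpha\cdot p$, we have
$$\sgn(h)-\sgn(D)=\frac\nu\pi\int_\R(h+i\tau)^{-1}|x|^{-1}(D+i\tau)^{-1}\,d\tau.$$
By the spectral theorem, $\int\||h|^{1/2}(h-i\tau)^{-1}w'\|^2d\tau=\pi\|w'\|^2$. By (H2) for the $L^2(d\tau)$-valued multiplier $|p|^{1/2}(D+i\tau)^{-1}$,
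$$\int_\R\big\||x|^{-1}(D+i\tau)^{-1}w\big\|^2d\tau\le CZ_1(w)^2.$$
The Cauchy-Schwarz inequality and~\eqref{eq:MM} then give $\||p|^{1/2}(\sgn(h)-\sgn(D))w\|\le CZ_1(w)$.

Next, $M_0=(\hat x\cdot\hat p)\sgn(D)+\sgn(D)(\hat p\cdot\hat x)$ and $\hat x\cdot\hat p=(\sA+i/2)|x|^{-1}|p|^{-1}$. This last operator is bounded on $H_0^{\pm1/2}$ by (H2). In each angular momentum it is a function of $\sA$. By~\eqref{eq:Gamma} and Stirling's formula, this function equals $\sgn(\Re s)+O(1/|s|)$ as $s\to\infty$ in a horizontal strip. The same expansion holds for $g/2$.

Consequently $M_c(\sA\pm2i)$ is bounded on $H_0^{1/2}$. Since $M_c$ is symmetric and commutes with $\sA$, the same holds on $H_0^{-1/2}$ by duality, and on $L^2$ by interpolation.
\end{proof}

\section{The relative motion of two electrons}

The exponents in the next proof are known in quantum chemistry, as coalescence conditions~\cite{Kutzelnigg}.

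\begin{lemma}\label{lem:rel}
For $|\gamma|\le1$, the operator $T_0+\gamma/|y|$ is symmetric on its maximal domain in $L^2(\R^3,\C^{16})$.
\end{lemma}

\begin{proof}
The case $\gamma=0$ follows from the Fourier transform, so let $\gamma\ne0$. It suffices to show that $(T_0+\gamma/|y|\pm i)w=0$ on $\R^3\setminus\{0\}$ has no non-zero solution in $L^2$.

In the chiral representation, $T_0$ is the direct sum of the four operators $\pm(\sigma^{(1)}\pm\sigma^{(2)})\cdot p$, where $\sigma$ denotes the Pauli matrices. Identify $\C^2\otimes\C^2$ with the matrices $w_0+\sigma\cdot\mathbf w$, so that $\sigma^{(1)}$ and $-\sigma^{(2)}$ act by left and right multiplication. With $r=|y|$ and $k=\pm(\gamma/r\pm i)/2$, which never vanishes, the equation takes one of the two forms
$$\text{(a)}\quad p\cdot\mathbf w=kw_0,\quad pw_0=k\mathbf w;\qquad\qquad\text{(b)}\quad w_0=0,\quad\operatorname{curl}\mathbf w=k\mathbf w.$$
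By rotation invariance we may consider a single partial wave.

In case (a), $w_0=f(r)\mathcal Y_l$ and
$$f''+\Big(\frac2r-\frac{k'}k\Big)f'+\Big(k^2-\frac{l(l+1)}{r^2}\Big)f=0.$$
The exponents at the origin are $-1\pm(1+l(l+1)-\gamma^2/4)^{1/2}$, and $\mathbf w=O(r|f'|+|f|)$.

In case (b) there is no solution with $l=0$. For $l\ge1$, let $f(r)\,\hat y\times\nabla\mathcal Y_l$ be the toroidal component of $\mathbf w$. It determines the other components, which are $O(|f'|+|f|/r)$, and
$$f''-\frac{k'}kf'+\Big(k^2-\frac{l(l+1)}{r^2}\Big)f=0.$$
The exponents of $f$ are $\pm(l(l+1)-\gamma^2/4)^{1/2}$.

In both cases the smaller exponent is excluded by $w\in L^2$, and the larger one gives $w=O(r^{-1/2})$. The boundary term on a small sphere around the origin then tends to $0$. Taking the imaginary part of the scalar product of the equation with $w$ gives $w=0$.
\end{proof}

\end{document}
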